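\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Complete Quantization of the Nearly Circular Billiard up to Exponentially Large Wavenumbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Resonant quasiclassical perturbation theory is extended from wavenumbers that are a power of $1/\epsilon$ to exponentially large ones, and is proved for the exact wave equation. Consider an analytic deformation of the circular billiard, of size $\epsilon$. For large $k$ up to $\exp(c\,\epsilon^{-1/A})$, with $A$ an absolute constant, {\em every} Dirichlet level is given with its multiplicity by a Bessel rule or by a one dimensional pendulum rule. The error is below any prescribed power of $1/k$, and there are no spurious levels. Resonances, separatrices and whispering gallery modes are all included. The eigenfunctions are superpositions of plane waves whose phases come from an explicit recursion.
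\end{abstract}

\pacs{05.45.Mt, 03.65.Sq}
\maketitle

A weakly perturbed integrable system has two small parameters, the strength $\epsilon$ of the perturbation and Planck's constant. For a billiard the second is $1/k$, where $k$ is the wavenumber. Ordinary perturbation theory [PT] applies while the classical resonances, of width $\sqrt\epsilon$, are too narrow to hold a quantum state. It fails at the Shuryak border [SB]~\cite{Shuryak}, $k\sqrt\epsilon\sim1$.

Prange, Narevich and Zaitsev [PNZ]~\cite{PNZ,Zaitsev} went past the SB by expanding the phase of the eigenfunctions of Bogomolny's transfer operator~\cite{Bogomolny} in powers of $\sqrt\epsilon$. Each resonance is then quantized like a pendulum [see also Ref.~\cite{Ozorio}]. Their theory has three limits. It is carried to finite order, so $k$ is at most a power of $1/\epsilon$. It is of leading order in $1/k$, and the next correction to a level is comparable to the mean spacing $2/k$. Finally it is formal, with no error bound and no proof that all levels are found.

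The rigorous results for billiards cover part of the spectrum. Quasimodes on Diophantine tori exist for arbitrarily large $k$~\cite{Lazutkin,Popov}, and on closed surfaces such quasimodes have been related to true eigenfunctions~\cite{GH}. These constructions do not account for all the states in the resonances. All eigenvalues have been described for Schr\"odinger operators on flat tori, by a decomposition into resonant blocks~\cite{BLM}. There the perturbation is of lower order than the Laplacian, the remainders are powers of the energy, and there is no boundary.

We remove the three limits for the analytically deformed circle. As far as we know, this is the first proved description of all the levels of a generic nearly integrable billiard above the SB. We keep the idea of PNZ that one should solve for a phase, but apply it to exact solutions of the wave equation. The exponential range comes, as in the classical theory of Nekhoroshev and Neishtadt~\cite{Nekh}, from letting the number of steps grow as $\epsilon$ shrinks. Glancing rays need no separate treatment, and completeness follows from a counting argument.

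The billiard $\Omega$ is $r<1+\epsilon\rho(\theta)$, with $\rho$ real and
\begin{equation}
\|\rho\|=\sum_m|\rho_m|e^{\sigma|m|}\le1,\qquad 0<\sigma\le1 .
\label{rho}
\end{equation}
Its levels $k_1\le k_2\le\dots$ are the wavenumbers for which $(\nabla^2+k^2)\Psi=0$ has a nonzero solution vanishing on $\partial\Omega$.

The diameter resonance shows the form of the answer. Let $\hat l=-i\partial_\theta$ act on angular momenta of parity $\pi_l=0$ or $1$. The leading order rule of PNZ can be written $\det\cos\mathsf H=0$, with
\begin{equation}
\mathsf H\approx k-\frac\pi4-\frac{\pi\pi_l}2+\frac{\hat l^2}{2k}
+\frac{k\epsilon}2[\rho(\theta)+\rho(\theta+\pi)] .
\label{diam}
\end{equation}
We shall find one such operator for each resonance, corrected so that the rule is exponentially accurate.

For the general case fix $K\ge3$ and an integer $Q$, and put $W=KQ^{-4}$. We take $k$ in the rectangle $|{\rm Re}\,k-K|\le W$, $|{\rm Im}\,k|\le1$, and angular momenta $|l|\le(1+Q^{-3})K$. For each reduced fraction $0<p/q<1$ with $q\le Q$, let $\beta_{pq}=\pi p/q$ and $\xi_{pq}=\sin\beta_{pq}$. The {\em zone} $I_{pq}$ consists of the $l$ with $|l/K-\cos\beta_{pq}|\le2Q^{-3}$. The zones are disjoint, since $\xi_{pq}\ge2/Q$ and distinct $\beta_{pq}$ differ by at least $\pi/Q^2$. In a zone we write the Hankel functions as $H^{(1,2)}_\nu(x)=\mu_\nu(x)e^{\pm i\vartheta_\nu(x)}$.

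The recursion (\ref{rec}) below gives for each $l$ a radius $R_l$, a trigonometric polynomial $s_l$ and couplings $z_{m,l}$, all holomorphic in $k$. A coupling vanishes unless $l$ and $l+m$ lie in one zone $I_{pq}$, $q$ divides $m$, and $0<|m|\le Q$. The waves
\begin{equation}
u_l=\int_0^{2\pi}\frac{d\alpha}{2\pi}\,
e^{i[kr\sin\alpha+l(\theta-\alpha)+ks_l(\theta-\alpha)]}
\label{u}
\end{equation}
are superpositions of plane waves, so they solve the Helmholtz equation exactly. On each zone define a band matrix $\mathsf H_{pq}$ by
\begin{align}
\mathsf H_{l+m,l}&=t_l\delta_{m0}+kz_{m,l},\nonumber\\
t_l&=\vartheta_l(kR_l)+\pi p\lfloor l/q\rfloor .
\label{H}
\end{align}
Let $\tilde\mu$ be diagonal, with $\tilde\mu_l=(-1)^{p\lfloor l/q\rfloor}\mu_l(kR_l)$. Let $M(k)$ be block diagonal, with the block $\cos(\mathsf H_{pq})\tilde\mu$ on each zone and the entry $J_l(kR_l)$ at every other $l$. The quantization rule $\det M=0$ thus reads
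\begin{equation}
J_l(kR_l)=0\qquad\text{or}\qquad\det\cos\mathsf H_{pq}=0 .
\label{rule}
\end{equation}

{\em Theorem.} There is an absolute constant $A$ such that the following holds whenever
\begin{equation}
A\log K\le\sigma Q,\qquad Q^A\le\min(K,1/\epsilon).
\label{hyp}
\end{equation}

(i) The levels and the zeros of $\det M$, both counted with multiplicity, can be paired off so that partners differ by at most $e^{-\sigma Q/3}$. Every level and every zero with $|{\rm Re}\,k-K|\le W/2$, $|{\rm Im}\,k|\le1/2$ has a partner.

(ii) Every normalized eigenfunction with $|k_j-K|\le W/2$ is within $e^{-\sigma Q/3}$, in $L^2(\Omega)$, of a sum $\sum c_lu_l$ at $k=k_j$, with $\|M(k_j)c\|\le e^{-\sigma Q/3}$. The vector $c$ is supported on blocks whose determinant has a zero within $e^{-\sigma Q/3}$ of $k_j$.

(iii) Let $\gamma=\epsilon+1/K$, and let $O^*(y)$ denote a quantity bounded by $Q^Cy$, with $C$ absolute. Then $R_l-1$, $s_l$ and $z_{m,l}$ are $O^*(\epsilon)$, and they change by $O^*(\epsilon/K)$ when $l$ changes by one. Moreover $R_l=1+\epsilon\rho_0+O^*(\epsilon\gamma)$. For $|l/K-\cos\beta_{pq}|\le Q^{-3}/2$ the allowed couplings are
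\begin{equation}
z_{m,l}=\epsilon\rho_m\xi_{pq}[1+O(1/Q)]+O^*(\epsilon\gamma).
\label{first}
\end{equation}

To obtain an error $K^{-N}$, take $Q=\lceil\max(A,3N)\sigma^{-1}\log K\rceil$. Then Eq.~(\ref{hyp}) holds throughout
\begin{equation}
K_0\le K\le\exp(c\,\epsilon^{-1/A}),
\label{range}
\end{equation}
where $K_0$ and $c>0$ depend only on $\sigma$ and $N$. For $N>1$ the error is far below the mean spacing.

Expanding $t_l$ about the center of a zone gives, to leading order and for $l\equiv l_0$ mod $q$,
\begin{align*}
\mathsf H_{pq}\approx{}&k\xi_{pq}-\frac\pi4-\beta_{pq}l_0
+\frac{(\hat l-k\cos\beta_{pq})^2}{2k\xi_{pq}}\\
&+k\epsilon\,\xi_{pq}\sum_{q|m}\rho_me^{im\theta}.
\end{align*}
This is the pendulum of PNZ, and it reduces to Eq.~(\ref{diam}) for $q=2$. No WKB approximation is made in solving it, so the separatrix states are covered as well.

In the proof, $C$ denotes absolute constants and $A$ is chosen after all of them. We write $x\preceq y$ for $x=O^*(y)$, and put $d=e^{-\sigma Q/2}$. By Eq.~(\ref{hyp}), $Q$ is large, $1/\sigma\le Q$, $\gamma\le2Q^{-A}$ and $d^2\le K^{-A}$. In particular $K^Cd\le e^{-\sigma Q/3}$.

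We begin with the {\em boundary value of a single wave}, using a change of variable of the Chester-Friedman-Ursell type~\cite{CFU}. For functions of $\theta$ and $\alpha$ take the norm $\|f\|=\sum|f_{mj}|e^{\sigma\max(|m|,|j|)}$. It is submultiplicative, it extends Eq.~(\ref{rho}), and $\|s(\theta-\alpha)\|=\|s\|$. Let $\Pi$ delete the harmonics with $\max(|m|,|j|)>Q$. Then $|f-\Pi f|\le d^2\|f\|$ at real angles.

Put $\eta=l/k=\cos\beta$, and let $s=\Pi s$ have zero mean. In Eq.~(\ref{u}) set $r=1+\varrho(\theta)$ and shift the contour by $\alpha\to\alpha+w(\theta,\alpha)$. The integrand becomes $\exp[il(\theta-\alpha)+ik\Xi]$, where
\begin{align}
\Xi={}&(1+\varrho)\sin(\alpha+w)-\eta w+s(\theta-\alpha-w)\nonumber\\
&+(ik)^{-1}\log(1+\partial_\alpha w).
\label{Xi}
\end{align}
We require $\Pi\,\Xi=a(\theta)+[1+b(\theta)]\sin\alpha$, with $w$ of degree at most $Q$ in $\theta$ and less than $Q$ in $\alpha$. Separating the linear terms, this says
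\begin{align}
a+b\sin\alpha&-(\cos\alpha-\eta)w\nonumber\\
&=\Pi\,[\varrho\sin\alpha+s(\theta-\alpha)+\Xi_2].
\label{div}
\end{align}
The remainder $\Xi_2$ vanishes with $w$, and its Lipschitz constant in $w$ is $\preceq\|w\|+\|s\|+\|\varrho\|+1/|k|$.

The functions $\cos j\alpha$ and $\sin j\alpha/\sin\alpha$ are Chebyshev polynomials in $\cos\alpha$. Division by $\cos\alpha-\eta$ therefore writes any $f=\Pi f$ uniquely in the form of the left side of Eq.~(\ref{div}). Within $Q^{-2}$ of $[-1,1]$ these polynomials and their derivatives are $O^*(1)$. Division lowers $|j|$ and leaves $m$ alone, so $\|a\|+\|b\|+\|w\|\preceq\|f\|$ for $\eta$ in that neighborhood. This includes glancing incidence, $\eta=\pm1$.

By contraction, Eq.~(\ref{div}) has a unique small solution when $\|s\|+\|\varrho\|+1/|k|\le Q^{-C}$. It is holomorphic in $s$, $\varrho$, $\eta$ and $1/k$, and it vanishes when $s=\varrho=0$. With $U_m=\sin m\beta/\sin\beta$, its linear part for $|m|\le Q$ is
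\begin{equation}
a_m=s_m\cos m\beta,\qquad b_m=\varrho_m-iU_ms_m .
\label{ab}
\end{equation}
The corrections are $\preceq(\|s\|+\|\varrho\|+1/|k|)(\|s\|+\|\varrho\|)$. As long as ${\rm Im}\,ka$ and ${\rm Im}\,kb$ are bounded at real $\theta$, Bessel's integral gives
\begin{equation}
u_l\big|_{r=1+\varrho}=e^{il\theta+ika}J_l\big(k(1+b)\big)+O(Kd^2).
\label{unif}
\end{equation}

From now on $\varrho=\epsilon\rho$. Away from resonances we shall choose $s$ to make $1+b$ a constant $R$. This fails near the zeros of $U_m$, which are the points $\eta=\cos\beta_{pq}$ with $q|m$. There we need Debye's formulas~\cite{Watson}. For complex $\eta=\nu/k$ and $X$ with $|\eta-\cos\beta_{pq}|\le4Q^{-3}$ and $|X-1|\le Q^{-3}$, they are
\begin{align}
\vartheta_\nu(kX)&=k\varphi-\pi/4+O^*(1/K),\nonumber\\
\mu_\nu(kX)&=(2/\pi k)^{1/2}(X^2-\eta^2)^{-1/4}[1+O^*(1/K)],\nonumber\\
\varphi&=\sqrt{X^2-\eta^2}-\eta\arccos(\eta/X).
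\label{debye}
\end{align}
[Here $\eta/X$ is within $C\xi_{pq}^2/Q$ of $\cos\beta_{pq}$. Each Hankel function therefore has one isolated saddle, and the error is $O(K^{-1}\xi_{pq}^{-3})$.] By Cauchy's inequality the errors may be differentiated.

We now {\em define the recursion}. Treat the angular momentum as a real variable $\nu$, with $\eta=\nu/k$. Let $\chi$ be smooth, equal to 1 on $[-\frac12,\frac12]$ and supported in $[-1,1]$, with $|\chi^{(j)}|\le(CQ)^j$ for $j\le3Q$. Such a function is obtained by convolving an indicator with $3Q$ narrow bumps~\cite{Hormander}. Let $\chi_m(\nu)$ be the sum of $\chi\big(Q^3(\nu/K-\cos\beta_{pq})\big)$ over the fractions with $q|m$. Where $\chi_m\ne1$ we have $|U_m|\ge1/(CQ^3)$. Where $\chi_m\neq0$ we have $|m(\beta_{pq}-\beta)|\le C/Q$.

The unknowns at each $\nu$ are a trigonometric polynomial $F=\Pi F$ in $\theta$ and a phase $\Phi(\theta,\lambda)$, $-1\le\lambda\le1$. The phase will interpolate between the incoming and outgoing parts of $u_l$. Put $R=1+F_0$ and, for $0<|m|\le Q$,
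\begin{equation}
s_m=\frac{1-\chi_m}{iU_m}F_m,\qquad
z_m=\frac{\chi_m\sin\beta\;F_m}{{\rm sinc}[m(\beta_{pq}-\beta)]},
\label{sz}
\end{equation}
where ${\rm sinc}\,x=\sin x/x$. This $s$ determines $a$ and $b$. With $\tau_\nu=\vartheta_\nu(kR_\nu)$, define
\begin{align}
Z&=\sum_mz_m\exp\big\{im\theta+ik(\Phi_{\nu+m}-\Phi_\nu)\nonumber\\
&\hspace{4.5em}+i\lambda(\tau_{\nu+m}-\tau_\nu+m\beta_{pq})\big\},\nonumber\\
B&=\frac1{2\kappa}\int_{-1}^1Z\,d\lambda,\qquad
\kappa=\frac{\vartheta_\nu(k(1+b))-\tau_\nu}{k(1+b-R)} .
\label{ZB}
\end{align}
The divided difference $\kappa$ is holomorphic in $b$ and $R$. One step of the recursion is
\begin{align}
F^{\rm new}&=F+\Pi\,(1+b-R-B),\nonumber\\
\Phi^{\rm new}&=a+\frac1{ik}\log\frac{\mu_\nu(k(R+B))}{\mu_\nu(kR)}\nonumber\\
&\quad+\frac12\int_{-1}^1{\rm sgn}(\lambda-\lambda')Z(\lambda')\,d\lambda' .
\label{rec}
\end{align}
Outside the cutoffs $Z$, $B$ and the logarithm are zero, so Hankel functions occur only inside the zones. We start from $F=\Phi=0$ and make $Q$ steps. The data $R_l$, $s_l$, $z_{m,l}$ of the theorem are those of the last iterate at $\nu=l$.

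To {\em estimate the recursion} we must control derivatives in $\nu$, since each step uses one up. For $n\le3Q$ let
\[
\|f\|_n=\sup_\nu\sum_{j\le n}\frac{(KQ^{-5})^j}{j!}\|\partial_\nu^jf\| .
\]
For functions of $\lambda$, the norm $\|\cdot\|$ includes the supremum over $\lambda$ of the function and of its first $\lambda$-derivative. The norms $\|\cdot\|_n$ are submultiplicative, $\|\chi_m\|_n\le C$, and $\|K\partial_\nu f\|_{n-1}\preceq\|f\|_n$.

Bounds and Lipschitz constants of a holomorphic function of $f$ and $\eta$ carry over to $\|\cdot\|_n$, at the cost of a factor $n+1$. To see this, replace $f$ by its Taylor polynomial of degree $n$ at $\nu$. That polynomial is bounded by $\|f\|_n$ on the complex disk of radius $KQ^{-5}$, and Cauchy's inequality applies on this disk.

Write $x=(F,\Phi)$ and suppose $\|x\|_n\le Q^{-C}$. Express the differences in Eq.~(\ref{ZB}) as integrals of $\nu$-derivatives, and use Eq.~(\ref{debye}). In the norm $\|\cdot\|_{n-1}$ this gives
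\begin{align*}
k(\Phi_{\nu+m}-\Phi_\nu)&=O^*(\|x\|_n),\\
\tau_{\nu+m}-\tau_\nu&=-m\beta+O^*(\|x\|_n+\gamma),\\
\kappa&=\sin\beta+O^*(\|x\|_n+\gamma),
\end{align*}
with Lipschitz constants $O^*(1)$ in $x$. The linear part of $B_m$ is therefore $\chi_mF_m$. By Eq.~(\ref{ab}), that of $b_m$ is $\epsilon\rho_m-(1-\chi_m)F_m$ for $m\ne0$. Hence
\[
F^{\rm new}=\epsilon\Pi\rho+N_1(x),\qquad\Phi^{\rm new}=LF+N_2(x),
\]
where $L$ is linear with norm at most some $\Lambda=O^*(1)$. In $\|\cdot\|_{n-1}$ the remainders $N_i$ are $\preceq(\|x\|_n+\gamma)(\|x\|_n+\epsilon)$, and their Lipschitz constants are $\preceq\|x\|_n+\gamma$.

Now measure $x$ by $\|F\|_n+\|\Phi\|_n/(10\Lambda)$. For large $A$, one step preserves the ball of radius $2\epsilon$ and shrinks distances by a factor $3$, while lowering $n$ by one. We start at $n=2Q+3$ and allow a loss of two per step. The last iterate obeys $\|x\|_3\preceq\epsilon$ and $F=\epsilon\Pi\rho+O^*(\epsilon\gamma)$, which proves (iii). A further step would change it by $O^*(3^{-Q})\le d^2$. At real $\theta$, therefore,
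\begin{equation}
1+b=R+B+O(d^2),\qquad\Phi=\Phi^{\rm new}+O(d^2).
\label{resid}
\end{equation}
The second relation may be differentiated once in $\lambda$.

We also need the phases to be nearly real. Consider the `classical' recursion obtained by four changes: replace $k$ by ${\rm Re}\,k$, omit the logarithms in Eqs.~(\ref{Xi}) and (\ref{rec}), replace $\vartheta$ by $k\varphi$, and replace each difference $f_{\nu+m}-f_\nu$ by $m\partial_\nu f$. It obeys the same bounds. It maps real functions to real functions, because then $s_{-m}=\bar s_m$, $z_{-m}=\bar z_m$, and the exponent in $Z$ is $im$ times a real function independent of $m$.

By the holomorphy in $\eta$ and $1/k$, Eq.~(\ref{debye}) and Taylor's formula, a classical step differs from a true step by $O^*(\epsilon/K)$ in $\|\cdot\|_{n-2}$. By contraction, the two sequences of iterates differ by the same order. Thus
\begin{equation}
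k\Phi,\ ks,\ ka,\ kb,\ k(R-1)=\text{real}+O^*(\epsilon).
\label{real}
\end{equation}
This justifies Eq.~(\ref{unif}). It also gives $|{\rm Im}\,t_l|\le C$ and, with (iii), $kz_{m,l}-\overline{kz_{-m,l+m}}=O^*(\epsilon)$. The anti-Hermitian part of $\mathsf H_{pq}$ is therefore bounded, and $\|e^{i\lambda\mathsf H_{pq}}\|\le C$ for $|\lambda|\le1$.

For fixed $\lambda$, the functions $v_l=e^{il\theta+ik\Phi_l}$ are {\em nearly orthonormal} in $L^2(d\theta/2\pi)$. Indeed $\|k\Phi_{l'}-\overline{k\Phi_l}\|\preceq\epsilon(1+|l-l'|)$, and $\langle v_l,v_{l'}\rangle$ is a Fourier coefficient, of order $l-l'$, of the exponential of $i$ times this difference. So
\[
|\langle v_l,v_{l'}\rangle-\delta_{ll'}|\le
e^{-\sigma|l-l'|}\big(e^{O^*(\epsilon)(1+|l-l'|)}-1\big).
\]
The sum over $l'$ is $O^*(\epsilon)$. The same Fourier estimate applies with factors $e_l(\theta)$ inserted. Schur's test now gives
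\begin{align}
\Big\|\sum c_lv_l\Big\|_{L^2}&=[1+O^*(\epsilon)]\,\|c\|,\nonumber\\
\Big\|\sum c_le_lv_l\Big\|_{L^2}&\preceq\|c\|\sup_l\|e_l\| .
\label{gram}
\end{align}
Let $G$ be the operator whose columns are the $v_l$ at $\lambda=0$, and $u$ the operator whose columns are the $u_l$.

We can now find the {\em boundary values of all the waves}. Outside the zones, Eqs.~(\ref{unif}) and (\ref{resid}) give $u_l=v_lJ_l(kR_l)+O(Kd^2)$ on $\partial\Omega$. In a zone, let $V(\lambda)$ have the columns $V_l=v_le^{i\lambda t_l}$, and put $X=1+b$. By Eq.~(\ref{resid}), $\frac k2\int Z\,d\lambda=\vartheta_l(kX)-\tau_l+O(K^Cd^2)$. Equation (\ref{rec}) at $\lambda=\pm1$ then says
\begin{equation}
e^{il\theta+ika}H^{(1,2)}_l(kX)=\tilde\mu_lV_l(\pm1)+O(K^Cd^2).
\label{hank}
\end{equation}
Next, $\partial_\lambda\Phi=Z+O(d^2)$. The definition of $Z$ gives $Z_lV_l=\sum_mz_{m,l}V_{l+m}$ exactly, because $t_{l+m}-t_l=\tau_{l+m}-\tau_l+m\beta_{pq}$ when $q|m$. Hence $\partial_\lambda V=iV\mathsf H_{pq}+O(K^Cd^2)$, and so
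\[
V(\lambda)=Ge^{i\lambda\mathsf H_{pq}}+O(K^Cd^2).
\]
Averaging the two signs in Eq.~(\ref{hank}), we find that, uniformly in $\theta$,
\begin{equation}
u\big|_{\partial\Omega}=GM+O(K^Cd^2).
\label{dir}
\end{equation}

A null vector of $M$ is useful only if its wave is {\em not small inside} $\Omega$. To show this we compute the radial derivative. Add a constant $y$ to $\varrho$ at fixed $s$, and denote $\partial_y$ by a dot. By Eq.~(\ref{ab}), $\dot a=O^*(\gamma)$ and $\dot b=1+O^*(\gamma)$. Equation (\ref{unif}) holds for complex $|y|\le1/K$, so it can be differentiated:
\[
k^{-1}\partial_ru_l=e^{il\theta+ika}\big[i\dot aJ_l(kX)+\dot bJ_l'(kX)\big]+O(Kd^2).
\]
In a zone, Eq.~(\ref{debye}) gives $\mu'/\mu=O^*(1/K)$ and $\vartheta'=\sin\beta+O^*(\gamma)$. The number $\sin\beta$ is independent of $\theta$ and equals $\xi_{pq}[1+O(1/Q)]$.

Let $M^\sharp$ have the blocks $-\xi_{pq}\sin(\mathsf H_{pq})\tilde\mu$ on the zones and the entries $J_l'(kR_l)$ elsewhere. Put $|c|_*^2=\sum\omega_l^2|c_l|^2$, where $\omega_l=\xi_{pq}|\tilde\mu_l|$ in a zone and $\omega_l=|J_l(kR_l)|+|J_l'(kR_l)|$ elsewhere. By Eqs.~(\ref{gram}) and (\ref{hank}), in $L^2(d\theta/2\pi)$,
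\[
\|k^{-1}\partial_ruc-GM^\sharp c\|\le CQ^{-1}|c|_*+K^Cd^2\|c\| .
\]
Since $\cos^2\mathsf H+\sin^2\mathsf H=1$ and both matrices are bounded, $\|Mc\|+\|M^\sharp c\|\ge|c|_*/C$. With Eq.~(\ref{dir}), the boundary values of $uc$ and of $k^{-1}\partial_ruc$ together have norm at least $|c|_*/C-K^Cd^2\|c\|$.

Call $l$ {\em admissible} if $|l|\le{\rm Re}\,kR_l+2$. This includes all the zones, where $\omega_l\ge K^{-C}$ by Eq.~(\ref{debye}). The same bound holds for every other admissible $l$. Indeed,
\[
x^2J_l'(x)^2+(x^2-l^2)J_l(x)^2=2\int_0^xtJ_l(t)^2\,dt
\]
increases with $x$. It is at least $1/C$ for $x\ge\max(|l|,1)$, because $J_l'(l)$ is positive and of order $l^{-2/3}$ for $l\ge1$. Bessel's equation carries the resulting bound on $|J_l|+|J_l'|$ over the bounded complex distance to $kR_l$.

For $c$ supported on admissible $l$, there is thus a boundary point where $uc$ or its gradient exceeds $K^{-C}\|c\|$. By Eqs.~(\ref{u}) and (\ref{real}), the derivatives of $uc$ up to second order are at most $K^C\|c\|$. So $|uc|\ge K^{-C}\|c\|$ on an interior disk of radius $K^{-C}$, and
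\begin{equation}
\|uc\|_{L^2(\Omega)}\ge K^{-C}\|c\| .
\label{low}
\end{equation}
The other $l$ contribute no zeros to $\det M$, since the nonzero zeros of $J_l$ are real and exceed $|l|$ in modulus.

We turn to the {\em comparison with the true levels}, working in $|{\rm Re}\,k-K|\le3W/4$, $|{\rm Im}\,k|\le1/2$. There Cauchy's inequality bounds the first two $k$-derivatives of $M$, $u$ and $R_l$ by $K^C$. The solution of the Helmholtz equation with boundary value $f$ is
\[
\mathcal S(k)f=f_0+k^2(-\nabla^2-k^2)^{-1}f_0,
\]
where $f_0$ is the harmonic extension of $f$ and the resolvent is the Dirichlet one. At distance at least $d$ from the levels, the maximum principle and selfadjointness give $\|\mathcal Sf\|_{L^2}\le(CK/d)\sup|f|$. [This is the estimate behind the bounds of Moler and Payne~\cite{MP}.] Equations (\ref{dir}) and (\ref{low}) then imply, on the admissible indices,
\begin{equation}
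u=\mathcal SGM+O(K^Cd),\qquad\|M^{-1}\|\le K^C/d .
\label{inv}
\end{equation}
So every zero of $\det M$ lies within $d$ of a level.

A {\em cluster} is a connected component of the union of the closed disks of radius $d$ about the levels. There are at most $CK^2$ levels below $2K$, so a cluster has diameter and perimeter at most $CK^2d$. Fix a cluster and a level $k_0$ in it. Keep only the $l$ with $|l|\le{\rm Re}\,k_0R_l(k_0)+1$. These are admissible throughout the cluster, and the discarded ones give no zeros in it.

Let $M_1(k)=M(k_0)+(k-k_0)M'(k_0)$. On the boundary of the cluster $M^{-1}M_1=1+O(K^Cd)$. By the matrix form of Rouch\'e's theorem~\cite{GS}, $\det M$ and $\det M_1$ have the same number of zeros inside, block by block. This number is the rank of the Riesz projection of the linear pencil,
\[
P=\frac1{2\pi i}\oint M_1(k)^{-1}M'(k_0)\,dk .
\]
Let $c=Pc$. Writing $M(k_0)=M_1(k)-(k-k_0)M'(k_0)$ under the integral gives $\|M(k_0)c\|\le K^Cd\|c\|$. In the integral for $u(k_0)c$ we may likewise replace $u(k_0)$ by $u(k)$ and $M_1^{-1}$ by $M^{-1}$. By Eq.~(\ref{inv}),
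\begin{equation}
u(k_0)c=\frac1{2\pi i}\oint\mathcal S\,G\,M'(k_0)c\,dk+O(K^Cd)\|c\| .
\label{contour}
\end{equation}
The integral lies in the span $\mathcal E$ of the eigenfunctions of the cluster, since the rest of $\mathcal S$ is holomorphic inside the contour.

Comparison with Eq.~(\ref{low}) shows that $u(k_0)$, followed by orthogonal projection on $\mathcal E$, is injective on the range of $P$, with lower bound $K^{-C}$. Thus {\em a cluster contains no more zeros than levels}. If the two numbers are equal, this map is onto $\mathcal E$. Equation (\ref{contour}) then gives (ii), and pairing within the clusters gives (i).

It remains to show that {\em no level is missed}. Let $\epsilon$ vary over $[0,Q^{-A}]$ at fixed $K$ and $Q$. The function $\det M$ is continuous in $\epsilon$ and does not vanish on the lines ${\rm Im}\,k=\pm\frac12$. Choose branches $\phi_\pm(\epsilon,x)$ of its argument at $k=x\pm i/2$, continuous in both variables. For real $x$ outside the clusters, let $\phi(\epsilon,x)$ be the change of argument along the segment from $x-i/2$ to $x+i/2$. Put
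\[
D(\epsilon,x)=\#\{j:k_j<x\}-\frac{\phi+\phi_--\phi_+}{2\pi}.
\]
This integer is locally constant in $(\epsilon,x)$. By the argument principle, it jumps across a cluster by the number of levels minus the number of zeros. So $D$ is nondecreasing in $x$. At $\epsilon=0$ we have $F=\Phi=0$ and $\det M=\prod J_l(k)$, and $D$ is a constant $D_0$.

Suppose $D$ jumps across a cluster that meets $|x-K|\le W/2$. Then $D>D_0$ just above the cluster or $D<D_0$ just below it. In the first case follow the gap $(k_j,k_{j+1})$ above the cluster as $\epsilon$ decreases, evaluating $D$ near the lower end of the gap. Its value is unchanged while the gap is longer than $2d$. Whenever the length is $3d$ or less, move up to the first gap of length at least $4d$. This cannot decrease $D$.

A move that raises $j$ by $i$ raises $k_j$ by at most $4di$. Since $j\le CK^2$, there are finitely many moves, with total displacement at most $CK^2d$. Between moves, domain monotonicity and scaling bound the speed of $k_j$ by $CK$. The whole displacement is at most $CK\epsilon+CK^2d<W/8$, so we stay inside the rectangle. We reach $\epsilon=0$ with $D>D_0$, a contradiction. The second case is the same with downward moves. This completes the proof.

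The theorem also applies to smooth $\rho$ in the power law range considered by PNZ. Let $K\le\epsilon^{-n}$ with $n\ge1$ fixed. Take $Q=\lfloor K^{1/(2nA)}\rfloor$, truncate $\rho$ at degree $\sqrt Q$, and put $\sigma=Q^{-1/2}$. The truncated deformation has bounded norm, which is absorbed in $\epsilon$, and Eq.~(\ref{hyp}) holds for large $K$. The truncation moves the boundary, and hence the levels, by less than any power of $1/K$. So Eq.~(\ref{rule}) again gives all the levels to that accuracy.

Three things are left open. We have not optimized $A$. The chaotic layers are expected to have area $\exp(-{\rm const}/\sqrt\epsilon)$~\cite{PNZ}, which suggests that a rule of this kind ends at $\log k\sim\epsilon^{-1/2}$, but we prove neither that limit nor validity up to it. Part (ii) does not determine how states mix when their levels agree to within the error. Finally, the stadium is too rough for the theorem to give information above the SB.

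In summary, the whole spectrum of an analytic nearly circular billiard reduces to one dimensional problems, for large wavenumbers up to an exponential of a power of $1/\epsilon$. Outside the resonance zones the billiard acts as a disk whose radius depends on the angular momentum. Inside each zone it acts as a quantum pendulum. Together the two rules give every level with its multiplicity.

\end{document}
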